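\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title[Maximal height on a ring]{Polynuclear growth on a ring,\\ Bethe roots,\\ and the law of the maximal height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution of the maximal height of an initially flat interface growing on a ring is computed for the discrete polynuclear growth model, at all times and for all ring sizes. It is a single elementary symmetric function of the roots of an explicit polynomial. On the relaxation scale the maximum has a limit law, depending on one parameter. This law is the constant term of an infinite product, for which two dual factorizations are given. Its Gumbel limit and its connection to the persistence exponent of the Airy$_1$ process are worked out.
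\end{abstract}

\maketitle

\section{Polynuclear growth on a ring}

Let
\begin{equation}
0<x<1,\qquad p=x^2,
\end{equation}
and fix integers $L,N\ge1$. A \emph{cell} is a pair $(a,b)\in\mathbb Z^2$ with $0\le b-a\le N$, and $b-a$ is its \emph{level}. Attach to the cells random weights with
\begin{equation}
\omega(a+L,b+L)=\omega(a,b),\qquad \Prob\big(\omega(a,b)=m\big)=(1-p)p^m,\quad m\ge0,
\end{equation}
the $L(N+1)$ weights in one period being independent. The heights are defined by
\begin{equation}\label{eq:G}
G(a,b)=\omega(a,b)+\max\big(G(a+1,b),\,G(a,b-1)\big),\qquad G(a+1,a)=0 .
\end{equation}
This is discrete polynuclear growth \cite{J} on a ring of $L$ sites, started from a flat substrate, with the level as time. We study the \emph{maximal height}
\begin{equation}
M=\max_{a}\,G(a,a+N).
\end{equation}

There are two other descriptions of $M$. It is the last passage time between the two boundary circles of a cylinder. Alternatively, place $L$ particles on every other site of a ring of $2L$ sites, and run the totally asymmetric exclusion process (TASEP) with parallel update and hopping probability $1-p$. Then $M+N+1$ is the first time at which every particle has made $N+1$ jumps.

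\subsection{Relaxation scale}
Put
\begin{equation}
\delta=(1-x)\Big(\frac{2}{x(1+x)N}\Big)^{1/3}.
\end{equation}
The \emph{relaxation limit} is the limit $N\to\infty$ at fixed $x$, with $L$ and an integer threshold $k$ depending on $N$ so that
\begin{equation}\label{eq:scaling}
\frac{x\,\delta^2L}{(1-x)^2}\longrightarrow\tau\in(0,\infty),\qquad
\delta\Big(k-\frac{Nx}{1-x}\Big)\longrightarrow c\in\mathbb R .
\end{equation}
Thus $\tau$ is the length of the ring in units of the correlation length, which is of order $N^{2/3}$.

\section{Bethe roots}

Fix an integer $k\ge1$. For a complex variable $\zeta$ set
\begin{equation}
u=1-\frac x\zeta,\qquad v=1-x\zeta,\qquad \Lambda=uv=1+p-x\big(\zeta+\zeta^{-1}\big).
\end{equation}
The Laurent polynomials invariant under $\zeta\mapsto\zeta^{-1}$ are the polynomials in $\Lambda$. Define
\begin{equation}\label{eq:Q}
Df=\frac{f(\zeta)-f(\zeta^{-1})}{\zeta-\zeta^{-1}},\qquad
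Q(\Lambda)=(-x)^k\,D\big(\zeta^{k+1}v^N\big).
\end{equation}
Then $Q$ is a monic polynomial of degree $N+k$. Setting $\zeta=x$ shows that $Q(0)\ne0$. We denote its roots, listed with multiplicity, by $\Lambda_1,\dots,\Lambda_{N+k}$. One has
\begin{equation}\label{eq:QB}
Q=\Big(-\frac x\zeta\Big)^k\,\frac{u^N\,(1-B)}{1-\zeta^2},\qquad B=\zeta^{2k+2}\Big(\frac vu\Big)^N,
\end{equation}
so the roots solve the \emph{Bethe equation} $B=1$.

Put $\Lambda_\pm=(1\pm x)^2$. For $\Lambda\notin[\Lambda_-,\Lambda_+]$ we regard $\zeta$, and hence $u,v,B$, as functions of $\Lambda$ by choosing $|\zeta|<1$.

\section{Cubic phase and two infinite products}

For $c\in\mathbb R$ let
\begin{equation}
\Phi(y)=cy+\frac{y^3}{3}.
\end{equation}
The function $\sin\Phi(y)/y$ is entire in $\xi=y^2$. Its zeros are $\eta_0=-3c$ and, for each $j\ge1$, the three roots of
\begin{equation}\label{eq:cubic}
\xi\Big(c+\frac\xi3\Big)^2=\pi^2j^2 .
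\end{equation}
One of these is $\xi_j=y_j^2$, where $y_j$ is the unique positive solution of $\Phi(y)=\pi j$. Call the other two $\eta_j^\pm$, and let $\mathcal H$ be the multiset consisting of $\eta_0$ and all the $\eta_j^\pm$.

Write $t_+=\max(t,0)$, and define the improper integral
\begin{equation}\label{eq:kappa}
\kappa(c)=\int_0^\infty\Big(\frac12+\Big\lfloor\frac{\Phi(y)_+}{\pi}\Big\rfloor-\frac{\Phi(y)}\pi\Big)\,2y\,dy .
\end{equation}
It converges because for large $y$ the bracket is a periodic function of $\Phi$ with mean zero, while $2y/\Phi'(y)$ decreases to zero.

For $0<|w|<1$ define
\begin{equation}\label{eq:Ispace}
I(w)=e^{-\tau\kappa(c)}\prod_{j\ge1}\big(1-w\,e^{-\tau\xi_j}\big)\prod_{\eta\in\mathcal H}\big(1-w^{-1}e^{\tau\eta}\big)
\end{equation}
and
\begin{equation}\label{eq:Itime}
I^\vee(w)=\frac{1}{\sqrt{1-w}}\,
\exp\Big(-\frac{c\,\Li_{3/2}(w)}{2\sqrt{\pi\tau}}-\frac{\Li_{5/2}(w)}{4\sqrt\pi\,\tau^{3/2}}\Big)
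\prod_{\substack{e^{-\tau s^2}=w\\ \operatorname{Re}s>0}}\Big(1-e^{\frac23s^3-2cs}\Big),
\end{equation}
where $\Li_\nu(w)=\sum_{n\ge1}w^n/n^\nu$.

\section{Distribution of the maximal height}

\noindent\textbf{Finite ring.} \emph{For all $L,N,k\ge1$ and $0<x<1$,}
\begin{equation}\label{eq:main1}
\Prob(M\le k)=(1-p)^{L(N+1)}\;e_k\big(\Lambda_1^L,\dots,\Lambda_{N+k}^L\big),
\end{equation}
\emph{where $e_k$ is the elementary symmetric polynomial. Equivalently,}
\begin{equation}\label{eq:main2}
\Prob(M\le k)=\oint\frac{dW}{2\pi iW}\prod_{\Lambda^L=W}
\Big(\frac x\zeta\Big)^k\Big(\frac{1-p}{v}\Big)^N\frac{1-p}{1-\zeta^2}\,\big(1-B\big),
\end{equation}
\emph{where the contour is a circle about the origin of radius less than $\Lambda_-^L$.}

\medskip
\noindent\textbf{Relaxation limit.} \emph{The functions $I$ and $I^\vee$ coincide, and in the limit \eqref{eq:scaling}}
\begin{equation}\label{eq:main3}
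\Prob(M\le k)\longrightarrow F_\tau(c):=\oint\frac{dw}{2\pi iw}\,I(w)=\oint\frac{dw}{2\pi iw}\,I^\vee(w),
\end{equation}
\emph{where the contour is any circle $|w|=r$ with $0<r<1$. For each $\tau>0$ the function $F_\tau$ is a continuous distribution function. Hence $\delta\big(M-Nx/(1-x)\big)$ converges in law, and the limit does not depend on $x$.}

\medskip
The finite formulas are proved in Appendix A and the limit in Appendix B. Appendix C shows that $F_\tau$ is a distribution function.

As an example take $N=k=1$. Then $Q=\Lambda^2-(1+2p)\Lambda+p^2$, with roots $\big(\frac12\pm\frac12\sqrt{1+4p}\big)^2$. Formula \eqref{eq:main1} becomes $(1-p)^{2L}$ times the partition function of the hard-core gas on a cycle of length $2L$, as it should.

\section{Discussion: growth processes and extreme heights}

The maximal height of a growing interface of finite length was studied by scaling arguments and simulations in \cite{RCPS}. Majumdar and Comtet \cite{MC} found its exact law in the stationary state, with heights measured from their spatial mean. During growth, exact results were obtained on the infinite line for a curved droplet \cite{J,RS}, where the curvature confines the maximum.

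A flat interface on the line has no finite maximum. For its scaling limit, the Airy$_1$ process, the probability of staying below a level on an interval is a Fredholm determinant \cite{QR}. The decay of this probability with the length of the interval was studied in \cite{FF,FL}.

On a ring, Derrida and Lebowitz \cite{DL} computed the large deviations of the current of TASEP. Prolhac \cite{P} and Baik and Liu \cite{BL1} found the law of the height at one point on the relaxation scale. Joint laws at finitely many points were obtained in \cite{BL2,BL3}, and for parallel update in \cite{Liao}. The maximum involves all $L$ points at once, so these limit theorems do not determine its law. We are not aware of an earlier formula for it, proved or conjectured, either for a finite ring or in the limit.

The answer is simpler than the one-point law. Formula \eqref{eq:Itime} contains the same polylogarithms and the same set of points $s$ as the formulas of \cite{P,BL1}, but a product stands in place of the Fredholm determinant. This comes from transferring around the ring instead of forward in time. In that direction the event $M\le k$ is a system of $k$ free fermions between two walls, and a periodic system gives a trace.

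The proof combines several known devices. The passage from weights to level lines is Stanley's transfer map \cite{St}. The cancellation of unwanted terms is a form of the reflection principle in an alcove \cite{GZ}, and of the mechanism behind Sch\"utz's determinant \cite{Sch}. The wave functions are determinants of Grothendieck type, as in \cite{MS}. Arrays with bounded path sums across a semi-infinite strip are the coloured partitions of \cite{CMPP,KRTW}, whose generating functions were recently determined in \cite{Yao,Ding}. No result of these last four papers is used here.

Two natural statements are \emph{not} proved here. We expect $F_\tau$ to be the law of the maximum of the periodic KPZ fixed point with flat initial data. This identification requires convergence of the whole height profile in the uniform topology. We also expect $F_\tau$ to become Gaussian as $\tau\to0$. The opposite limit is treated in Appendix C.

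\section{Appendix $\mathbf A$. Derivation of the finite formulas}

\subsection{Level lines}
Run the recursion \eqref{eq:G} from the other boundary:
\[
H(a,b)=\omega(a,b)+\max\big(H(a-1,b),\,H(a,b+1)\big),
\]
with $H=0$ on level $N+1$. Then $M=\max_aH(a,a)$, which is the maximum of $H$ over all cells. So $\omega\mapsto H$ is a bijection from the weight arrays with $M\le k$ onto the periodic integer arrays satisfying
\[
0\le H\le k,\qquad H(a,b)\ge H(a,b+1),\qquad H(a,b)\ge H(a-1,b).
\]

By the second condition, $H$ is described by integers
\[
N+1\ge\ell_1(a)\ge\dots\ge\ell_k(a)\ge0,\qquad H(a,b)\ge j\iff b<a+\ell_j(a).
\]
Put $m_j(a)=\big(\ell_j(a-1)-1\big)_+$. The third condition then reads $\ell_j(a)\ge m_j(a)$.

The weight $\omega(a,b)$ is the number of $j$ with
\[
H(a,b)\ge j>\max\big(H(a-1,b),H(a,b+1)\big).
\]
For given $a$ and $j$ this forces $b=a+\ell_j(a)-1$, and it holds exactly when $\ell_j(a)\ge\max(1,\ell_j(a-1))$. Therefore
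\[
\sum_b\omega(a,b)=\#\{j:\ \ell_j(a)>m_j(a)\}.
\]

Let $\mathcal S$ be the set of integer sequences $N\ge m_1\ge\dots\ge m_k\ge0$. Define a matrix indexed by $\mathcal S$ by
\begin{equation}\label{eq:T}
T(m,m')=\sum_{\ell}p^{\#\{j:\ \ell_j>m_j\}},
\end{equation}
the sum being over $N+1\ge\ell_1\ge\dots\ge\ell_k$ with $\ell_j\ge m_j$ and $(\ell_j-1)_+=m'_j$ for all $j$. We have shown that
\begin{equation}\label{eq:trace}
\Prob(M\le k)=(1-p)^{L(N+1)}\operatorname{Tr}T^L .
\end{equation}

\subsection{Cancellation}
Since $Q(0)\neq0$, the algebra $V=\mathbb C[\Lambda^{\pm1}]/(Q)$ has dimension $N+k$. Multiplication by $\Lambda$ on $V$ has eigenvalues $\Lambda_1,\dots,\Lambda_{N+k}$.

The ring $\mathbb C[\zeta^{\pm1},\Lambda^{-1}]$ contains $u^{-1}=v/\Lambda$. The operator $D$ maps this ring to $\mathbb C[\Lambda^{\pm1}]$ and commutes with multiplication by $\Lambda^{\pm1}$. For $f_1,\dots,f_k$ in this ring put
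\[
\Psi(f_1,\dots,f_k)=D(\zeta^kf_1)\wedge D(\zeta^{k-1}f_2)\wedge\dots\wedge D(\zeta f_k)\in{\textstyle\bigwedge^k}V .
\]
This multilinear expression vanishes in each of three cases:
\begin{enumerate}
\item $f_1=\zeta u^{-N}$, because $D(\zeta^{k+1}u^{-N})=(-x)^{-k}\Lambda^{-N}Q$;
\item $f_{j+1}=\zeta f_j$ for some $j$, because two factors coincide;
\item $f_k=\zeta^{-1}$, because $D1=0$.
\end{enumerate}

For $m\in\mathcal S$ let $\psi_m=\Psi(u^{-m_1},\dots,u^{-m_k})$. We claim that
\begin{equation}\label{eq:intertwine}
\Psi\big(\Lambda u^{-m_1},\dots,\Lambda u^{-m_k}\big)=\sum_{m'\in\mathcal S}T(m,m')\,\psi_{m'} .
\end{equation}

For integers $\gamma\ge n$, the relations $\Lambda=u(1-x\zeta)$ and $u-1=-x/\zeta$ give the telescoping identity
\begin{equation}\label{eq:tel}
\Lambda u^{-n}=u^{1-n}+p\sum_{\ell=n+1}^{\gamma}u^{1-\ell}\;-\;x\,\zeta\,u^{1-\gamma}.
\end{equation}
Apply it to the first argument with $n=m_1$ and $\gamma=N+1$. The last term drops out by (1). What remains is a sum of terms whose first argument is $u^{1-\ell_1}$, with $m_1\le\ell_1\le N+1$.

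In each of these terms apply \eqref{eq:tel} to the second argument, with $n=m_2$ and $\gamma=\ell_1$. Now the last term drops out by (2). Continuing with $\gamma=\ell_j$ in the argument $j+1$, we find that the left side of \eqref{eq:intertwine} equals
\[
\sum_{\substack{N+1\ge\ell_1\ge\dots\ge\ell_k\\ \ell_j\ge m_j}}p^{\#\{j:\ \ell_j>m_j\}}\;\Psi\big(u^{1-\ell_1},\dots,u^{1-\ell_k}\big).
\]

The arguments with $\ell_j=0$ come last, and each equals $u=1-x\zeta^{-1}$. They can be replaced by $1$ one at a time, from right to left. The first replacement is justified by (3) and the others by (2). This turns every $u^{1-\ell_j}$ into $u^{-(\ell_j-1)_+}$ and proves \eqref{eq:intertwine}.

\subsection{Completeness}
We show that the $\psi_m$ form a basis of $\bigwedge^kV$. Put $t=u^{-1}$, so that $\zeta=-xt/(1-t)$, and let
\[
g_n=\frac{t^n}{(1-t)^k}=(-x)^{-k}\,\zeta^n(\zeta-x)^{k-n},\qquad 1\le n\le N+k .
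\]

First, the $Dg_n$ form a basis of $V$. Let $f$ be $\Lambda^N$ times a nontrivial linear combination of the $g_n$. Then $f$ is a nonzero Laurent polynomial, it is divisible by $v^N$, and its exponents lie in $[1-N,N+k]$. So $Df$ is a polynomial in $\Lambda$ of degree less than $N+k$. If it vanishes in $V$, it vanishes identically, and $f(\zeta)=f(\zeta^{-1})$.

In that case $f$ is also divisible by $u^N$, which is coprime to $v^N$. Hence $f$ is $\Lambda^N$ times a nonzero symmetric Laurent polynomial. Such a product has an exponent $\le-N$, a contradiction.

Next, put $n_j=m_j+k+1-j$. Then
\[
\zeta^{k+1-j}u^{-m_j}=(-x)^{k+1-j}\,\frac{t^{n_j}(1-t)^{j-1}}{(1-t)^k}.
\]
This is a nonzero multiple of $g_{n_j}$ plus a combination of the $g_n$ with $n_j<n\le N+k$. So $\psi_m$ is a nonzero multiple of $Dg_{n_1}\wedge\dots\wedge Dg_{n_k}$ plus wedges with a larger sum of indices. As $m$ runs over $\mathcal S$, the set $\{n_1,\dots,n_k\}$ runs once over all $k$-element subsets of $\{1,\dots,N+k\}$. By triangularity the $\psi_m$ form a basis.

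By \eqref{eq:intertwine}, the transpose of $T$ is the matrix in this basis of the $k$-th exterior power of multiplication by $\Lambda$. Hence $\operatorname{Tr}T^L=e_k(\Lambda_1^L,\dots,\Lambda_{N+k}^L)$. With \eqref{eq:trace} this proves \eqref{eq:main1}.

\subsection{The dual formula}
Put $W=\Lambda_-^Lw$ and
\begin{equation}\label{eq:IN}
I_N(w)=(1-p)^{L(N+1)}\,(-1)^k\,W^{-N}\prod_{i=1}^{N+k}\big(W-\Lambda_i^L\big).
\end{equation}
By \eqref{eq:main1}, the constant term of this Laurent polynomial is $\Prob(M\le k)$. We have
\[
\prod_{\Lambda^L=W}Q(\Lambda)=(-1)^{(L-1)(N+k)}\prod_i\big(W-\Lambda_i^L\big),\qquad
\prod_{\Lambda^L=W}\Lambda=(-1)^{L-1}W .
\]
Insert \eqref{eq:QB} with $u=\Lambda/v$ into the first identity. All signs cancel, and for $0<|w|<1$ we find that $I_N(w)$ is the product in \eqref{eq:main2}. This proves \eqref{eq:main2}.

\section{Appendix $\mathbf B$. Limit to the relaxation scale}

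Fix $r\in(0,1)$. We prove that $I_N\to I^\vee$ and that $I_N\to I$, uniformly on $|w|=r$. Together these give $I=I^\vee$ and \eqref{eq:main3}.

Throughout, $N$ is large, and $C$ denotes positive constants that are independent of $N$ and may change from place to place. Note that $N\delta^3$ is constant and that $L$ is of order $\delta^{-2}$.

\subsection{Phase and modulus}
Put
\[
\lambda=\frac{\Lambda}{\Lambda_-},\qquad \mu=1+\frac{2(k+1)}N,\qquad \mu_0=\frac{1+x}{1-x}.
\]
By \eqref{eq:scaling}, $\mu-\mu_0=O(\delta^2)$.

For $\zeta=e^{i\theta}$ with $|\operatorname{Im}\theta|<\log(1/x)$ define
\[
\varphi(\theta)=(k+1)\theta-N\sum_{n\ge1}\frac{x^n}{n}\sin n\theta .
\]
Then
\begin{equation}\label{eq:phase}
B=e^{2i\varphi},\qquad Q=(-x)^k\Lambda^{N/2}\,\frac{\sin\varphi}{\sin\theta},\qquad
\varphi'=\frac N2\Big(\mu-\frac{\mu_0}{\lambda}\Big),
\end{equation}
and $\lambda=1+4x(1-x)^{-2}\sin^2(\theta/2)$.

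Set $\theta=\delta y$. Taylor expansion gives
\begin{equation}\label{eq:local}
\varphi(\delta y)\longrightarrow\Phi(y),\qquad L\log\lambda\longrightarrow\tau y^2,
\end{equation}
locally uniformly in $y\in\mathbb C$. With $\theta_*=\frac12\log(1/x)$ it also gives
\begin{equation}\label{eq:bounds}
\begin{aligned}
&|\varphi(\delta y)|\le C\big(|y|+|y|^3\big)&&\text{if }|\theta|\le\theta_*\text{ or }\theta\in[0,\pi],\\
&\lambda^{-L}\le e^{-y^2/C}&&\text{if }\theta\in[0,\pi].
\end{aligned}
\end{equation}

Now let $|\zeta|=e^{-\sigma}<1$ and $\Lambda\ne0$. We have
\[
|v|^2-|\zeta u|^2=(1-p)\big(1-e^{-2\sigma}\big),\qquad |v|\,|\zeta u|=|\Lambda|e^{-\sigma}.
\]
Dividing the first identity by the second gives $\sinh\log|v/(\zeta u)|=\mu_0\sinh\sigma/|\lambda|$. Hence
\begin{equation}\label{eq:modulus}
\log|B|=N\Big(\operatorname{arsinh}\frac{\mu_0\sinh\sigma}{|\lambda|}-\mu\sigma\Big).
\end{equation}
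Finally, $|\Lambda-\Lambda_\mp|=x|\zeta\mp1|^2/|\zeta|$, so that
\begin{equation}\label{eq:ellipse}
|\Lambda-\Lambda_-|+|\Lambda-\Lambda_+|=4x\cosh\sigma .
\end{equation}

\subsection{Convergence to $I^\vee$}
By Appendix A,
\[
I_N(w)=\prod_{\lambda^L=w}e^{g(\Lambda)}(1-B),\qquad
g=k\log\frac x\zeta+N\log\frac{1-p}{v}+\log\frac{1-p}{1-\zeta^2}.
\]

\emph{The factors $1-B$.} Write $\lambda=r^{1/L}e^{i\chi}$, where $\chi=(\arg w+2\pi n)/L\in(-\pi,\pi]$ and $|\arg w|\le\pi$. Put $\zeta=e^{-\delta s}$, that is, $y=is$. For fixed $n$, the number $s$ tends to the solution of
\[
-\tau s^2=\log w+2\pi in,\qquad \operatorname{Re}s>0 .
\]
By \eqref{eq:local}, $B\to e^{2i\Phi(is)}=e^{\frac23s^3-2cs}$.

To control large $n$, note that $|\Lambda|\le\Lambda_-$ implies $|\Lambda-\Lambda_+|\ge4x$. Then \eqref{eq:ellipse} gives
\[
4x(\cosh\sigma-1)\ge|\Lambda-\Lambda_-|\ge|\chi|/C .
\]
Since $\Lambda$ is bounded, $\sigma\le C$, and so $\sigma^2\ge|\chi|/C$.

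The number $A=\mu_0/|\lambda|$ satisfies $A\ge\mu_0>1$ and $A-\mu=O(\delta^2)$. The derivative of $\operatorname{arsinh}(A\sinh\sigma)$ is $A\big(1+(A^2-1)\tanh^2\sigma\big)^{-1/2}$. Therefore $\operatorname{arsinh}(A\sinh\sigma)\le A\sigma-\sigma^3/C$ for bounded $\sigma$. By \eqref{eq:modulus},
\[
\log|B|\le C\,\frac\sigma\delta-\frac1C\Big(\frac\sigma\delta\Big)^3\le C-\frac{|n|^{3/2}}{C}.
\]
So $\prod(1-B)$ converges, uniformly on $|w|=r$, to the product in \eqref{eq:Itime}.

\emph{The factors $e^g$.} The function $g$ is holomorphic on $\mathbb C\setminus[\Lambda_-,\infty)$ and real on $(-\infty,\Lambda_-)$, and $g(0)=0$. It grows at most logarithmically at $\Lambda_\pm$ and at infinity.

On the upper side of $(\Lambda_-,\Lambda_+)$ we have $\zeta=e^{i\theta}$ with $0<\theta<\pi$, and $\operatorname{Im}g=\frac\pi2-\varphi(\theta)$. On the upper side of $(\Lambda_+,\infty)$ we have $\operatorname{Im}g=-k\pi$. By Cauchy's formula the $m$-th Taylor coefficient of $g$, for $m\ge1$, is
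\[
\frac1\pi\int_{\Lambda_-}^\infty\operatorname{Im}g(\Lambda+i0)\,\Lambda^{-m-1}d\Lambda .
\]
Summing over $\lambda^L=w$ keeps only the coefficients with $L\mid m$, and gives
\[
\sum_{\lambda^L=w}g=\frac1\pi\int_{\lambda=1}^{\infty}\operatorname{Im}g(\Lambda+i0)\,\frac{w}{\lambda^L-w}\,d(L\log\lambda).
\]

The range $\Lambda>\Lambda_+$ contributes $O(k\mu_0^{-2L})$, which tends to zero. On the remaining range we use the variable $y$. There $d(L\log\lambda)/dy\le Cy$, and this derivative tends to $2\tau y$. So \eqref{eq:local} and \eqref{eq:bounds} allow dominated convergence. The limit is
\begin{multline*}
\frac1\pi\int_0^\infty\Big(\frac\pi2-\Phi(y)\Big)\sum_{n\ge1}w^ne^{-n\tau y^2}\,2\tau y\,dy\\
=-\frac12\log(1-w)-\frac{c\,\Li_{3/2}(w)}{2\sqrt{\pi\tau}}-\frac{\Li_{5/2}(w)}{4\sqrt\pi\,\tau^{3/2}} .
\end{multline*}
Hence $I_N\to I^\vee$.

\subsection{Convergence to $I$}
By \eqref{eq:phase}, $\varphi$ is strictly convex on $[0,\pi]$, with $\varphi(0)=0$ and $\varphi(\pi)=(k+1)\pi$. So for each $j=1,\dots,k$ there is a unique $\theta_j\in(0,\pi)$ with $\varphi(\theta_j)=\pi j$, and it gives a simple root of $Q$.

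Call these $k$ roots \emph{outer}, and the remaining $N$ roots \emph{inner}. Then \eqref{eq:IN} reads
\begin{equation}\label{eq:split}
I_N(w)=e^{LE}\prod_{\rm outer}\big(1-w\lambda^{-L}\big)\prod_{\rm inner}\big(1-w^{-1}\lambda^{L}\big),
\end{equation}
where
\[
E=(N+1)\log(1-p)+\sum_{j=1}^k\log\Lambda(\theta_j).
\]

\emph{Roots at bounded $y$.} By \eqref{eq:local}, $\theta_j/\delta\to y_j$ for each $j$. Moreover $\sin\varphi(\delta y)/y\to\sin\Phi(y)/y$ locally uniformly in $\xi=y^2$. By \eqref{eq:phase} and Hurwitz's theorem, the inner roots converge to $\mathcal H$ in the variable $\xi$, locally and with multiplicities. So the individual factors of \eqref{eq:split} converge to those of \eqref{eq:Ispace}. It remains to bound the tails of the two products and to find the limit of $LE$.

\emph{Tail of the outer product.} By \eqref{eq:bounds}, $\theta_j/\delta\ge j^{1/3}/C$. Hence $\lambda(\theta_j)^{-L}\le e^{-j^{2/3}/C}$, which is summable.

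\emph{Tail of the inner product.} An inner root with $|\zeta|=1$ has $\varphi(\theta)\le0$ for its angle $\theta\in[0,\pi)$. (The point $\theta=\pi$ is not a root, since $\varphi'(\pi)>0$.) On $[0,\pi]$ we have $\varphi'\ge N(\theta^2/C-C\delta^2)$, so such a root has $\theta\le C\delta$.

For a root with $|\zeta|=e^{-\sigma}<1$ we have $B=1$. Then \eqref{eq:modulus} gives
\[
|\lambda|=\frac{\mu_0\sinh\sigma}{\sinh\mu\sigma}\le\frac{\mu_0}{\mu}\,e^{-\min(\sigma^2,\sigma)/C},
\qquad\text{so}\qquad
|\lambda|^L\le C\,e^{-L\min(\sigma^2,\sigma)/C}.
\]
For fixed $\sigma_0>0$, the roots with $\sigma\ge\sigma_0$ therefore contribute at most $CNe^{-L/C}$ to $\sum|\lambda|^L$. This tends to zero.

Let $\sigma<\sigma_0$. From $|\lambda|\le1+C\delta^2$ we get $|\Lambda-\Lambda_+|\ge4x-C\delta^2$. Then \eqref{eq:ellipse} gives $|\Lambda-\Lambda_-|\le C(\sigma^2+\delta^2)$, that is, $|\theta|\le C(\sigma+\delta)$. Thus
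\[
|\lambda|^L\le Ce^{-|y|^2/C}.
\]
We choose $\sigma_0$ so small that all these roots have $|\theta|\le\theta_*/8$.

To count them, fix a point $y_*$ with $|y_*|\le1$ and $\sin\Phi(y_*)\neq0$. For $1\le S\le\theta_*/(5\delta)$, apply Jensen's formula to $\sin\varphi(\delta y)$ on the disc $|y-y_*|\le4S$. By \eqref{eq:bounds} there are at most $CS^3$ zeros with $|y|\le S$. Hence the sum of $|\lambda|^L$ over the inner roots with $|y|>R$ is small for large $R$, uniformly in large $N$.

\emph{The prefactor.} Put
\[
h(\theta)=\log\Lambda=-2\sum_{n\ge1}\frac{x^n}{n}\cos n\theta .
\]
Orthogonality of the cosines gives $\frac1\pi\int_0^\pi h\varphi'\,d\theta=-N\log(1-p)$. Also $h(0)+h(\pi)=2\log(1-p)$. For $0\le\theta<\pi$, the number of $\theta_j\le\theta$ is $\lfloor\varphi(\theta)_+/\pi\rfloor$. Integration by parts now yields
\begin{align*}
\int_0^\pi\Big\lfloor\frac{\varphi_+}{\pi}\Big\rfloor h'\,d\theta&=k\,h(\pi)-\sum_{j=1}^kh(\theta_j),\\
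\int_0^\pi\frac\varphi\pi\,h'\,d\theta&=(k+1)\,h(\pi)+N\log(1-p),\\
\int_0^\pi\frac12\,h'\,d\theta&=h(\pi)-\log(1-p).
\end{align*}
Combining the three lines,
\begin{equation}\label{eq:E}
E=-\int_0^\pi\Big(\frac12+\Big\lfloor\frac{\varphi_+}\pi\Big\rfloor-\frac\varphi\pi\Big)h'\,d\theta .
\end{equation}

Multiply by $L$ and cut the integral at $\theta=R\delta$. By \eqref{eq:local} and bounded convergence, the first part tends to $-\tau$ times the integral \eqref{eq:kappa} taken over $[0,R]$.

For large $R$, on $[R\delta,\pi]$ we have $\varphi>0$ and $\varphi'>0$. There the bracket in \eqref{eq:E} has a bounded primitive as a function of $\varphi$. Furthermore
\[
\frac{h'}{\varphi'}=\frac{4x}{N}\cdot\frac{\sin\theta}{2x\mu(1-\cos\theta)+\varepsilon},\qquad
\varepsilon=(\mu-\mu_0)\Lambda_-=O(\delta^2).
\]
The derivative of this ratio has the sign of $\varepsilon\cos\theta-2x\mu(1-\cos\theta)$. So the ratio decreases to zero on $[R\delta,\pi]$. By the second mean value theorem, the second part is at most
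\[
CL\,\frac{h'}{\varphi'}(R\delta)\le\frac{CL}{NR\delta}\le\frac CR
\]
in absolute value. Hence $LE\to-\tau\kappa(c)$, and $I_N\to I$.

\section{Appendix $\mathbf C$. Tails, large rings, and relation to earlier work}

The function $F_\tau$ is nondecreasing, being a limit of distribution functions. It is continuous, because \eqref{eq:main3} holds for \emph{every} sequence $k$ obeying \eqref{eq:scaling}. We now find its limits as $c\to\pm\infty$. In this appendix the constants $C$ do not depend on $c$.

Taking the constant term of \eqref{eq:Ispace} gives
\[
F_\tau(c)=e^{-\tau\kappa(c)}\sum_{n\ge0}e_n\big(\{e^{-\tau\xi_j}\}\big)\,e_n\big(\{e^{\tau\eta}\}\big).
\]
Therefore
\begin{equation}\label{eq:S}
\big|e^{\tau\kappa(c)}F_\tau(c)-1\big|\le\sum_{n\ge1}\frac{S^n}{n!^2}\le e^{2\sqrt S}-1,\qquad
S=\sum_{j\ge1}\sum_{\eta\in\mathcal H}e^{-\tau(\xi_j-\operatorname{Re}\eta)} .
\end{equation}

Put $\xi_0=(-3c)_+$, so that $\xi_j>\xi_0$ for $j\ge1$. The three roots of \eqref{eq:cubic} sum to $-6c$. If $c<0$ and $\pi j\le\frac23|c|^{3/2}$, then $\eta_j^\pm$ are real and lie in $[0,\xi_0]$. Otherwise they are complex conjugate, with real part $-3c-\xi_j/2$. Comparison with an integral gives, for $t>0$,
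\begin{equation}\label{eq:Z}
\sum_{j\ge1}e^{-t(\xi_j-\xi_0)}\le\frac1\pi\int_{\xi_0}^\infty e^{-t(\xi-\xi_0)}\,\frac{c+\xi}{2\sqrt\xi}\,d\xi .
\end{equation}

\subsection{The two tails}
Let $c\ge1$. The right side of \eqref{eq:Z} is $O(c)$, so
\begin{equation}\label{eq:Splus}
S\le Cc^2e^{-3\tau c}.
\end{equation}
The function $2y/\Phi'(y)=2y/(c+y^2)$ is unimodal with maximum $c^{-1/2}$. By the second mean value theorem, $\kappa(c)=O(c^{-1/2})$. Hence $F_\tau(c)\to1$ as $c\to+\infty$.

Let $c\le-1$. The right side of \eqref{eq:Z} is $O(|c|^{1/2})$, and $\sum_\eta e^{\tau(\operatorname{Re}\eta-\xi_0)}=O(|c|^{3/2})$. So $S\le Cc^2$. Integrate \eqref{eq:kappa} exactly over $y^2\le\xi_0$, and use the second mean value theorem on the rest. This gives
\[
\kappa(c)=\frac{4\sqrt3}{5\pi}\,|c|^{5/2}+\frac32|c|+O\big(|c|^{-1/2}\big).
\]
By \eqref{eq:S},
\begin{equation}
F_\tau(c)\le\exp\Big(-\frac{4\sqrt3}{5\pi}\,\tau\,|c|^{5/2}+C|c|\Big),
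\end{equation}
which tends to zero as $c\to-\infty$. Thus $F_\tau$ is a distribution function, and the proof of the statements of Section 4 is complete.

\subsection{Large rings}
Every term of $S$ has $\xi_j-\operatorname{Re}\eta\ge\xi_1-\xi_0>0$. So for each fixed $c\in\mathbb R$, as $\tau\to\infty$,
\begin{equation}
F_\tau(c)=e^{-\tau\kappa(c)}\Big(1+O\big(e^{-\tau(\xi_1-\xi_0)}\big)\Big).
\end{equation}
The constant in \eqref{eq:Splus} can be chosen uniformly for $\tau\ge1$. Hence $e^{\tau\kappa(c)}F_\tau(c)\to1$ uniformly in $c\ge1$.

For $c>0$ the bracket in \eqref{eq:kappa} has the Fourier series $\sum_{n\ge1}\sin(2n\Phi)/(\pi n)$. The partial sums and their primitives in $\Phi$ are uniformly bounded, so we may integrate term by term. Using $\int_0^\infty t\sin(t^3/3+zt)\,dt=-\pi\Ai'(z)$, we obtain
\begin{equation}\label{eq:Airy}
\kappa(c)=-2^{1/3}\sum_{n\ge1}n^{-5/3}\Ai'\big((2n)^{2/3}c\big).
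\end{equation}
In particular $\kappa(c)\sim(2\pi)^{-1/2}c^{1/4}e^{-\frac43c^{3/2}}$ as $c\to+\infty$. Choose $c_\tau\to\infty$ with $\tau\kappa(c_\tau)=1$. Then for each real $t$ we get the Gumbel law
\begin{equation}
\lim_{\tau\to\infty}F_\tau\Big(c_\tau+\frac{t}{2\sqrt{c_\tau}}\Big)=\exp\big(-e^{-t}\big).
\end{equation}

Finally, \eqref{eq:Airy} can be rewritten as
\[
2^{2/3}\kappa\big(2^{1/3}c\big)=-2\sum_{n\ge1}n^{-5/3}\Ai'\big(2n^{2/3}c\big).
\]
The right side is the persistence exponent of the Airy$_1$ process, obtained for $c\ge3/2$ by Ferrari and Liu \cite{FL} from a Fredholm determinant on the line. The factors $2^{1/3}$ and $2^{2/3}$ are the usual conversion to Airy$_1$ units. This agreement is an independent check of \eqref{eq:main3}.

\begin{thebibliography}{99}

\bibitem{BL1} J.~Baik, Z.~Liu, \emph{Fluctuations of TASEP on a ring in relaxation time scale}, Comm. Pure Appl. Math. 71 (2018).

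\bibitem{BL2} J.~Baik, Z.~Liu, \emph{Multipoint distribution of periodic TASEP}, J. Amer. Math. Soc. 32 (2019).

\bibitem{BL3} J.~Baik, Z.~Liu, \emph{Periodic TASEP with general initial conditions}, Probab. Theory Related Fields 179 (2021).

\bibitem{CMPP} S.~Capparelli, A.~Meurman, A.~Primc, M.~Primc, \emph{New partition identities from $C_\ell^{(1)}$-modules}, Glas. Mat. 57 (2022).

\bibitem{DL} B.~Derrida, J.~L.~Lebowitz, \emph{Exact large deviation function in the asymmetric exclusion process}, Phys. Rev. Lett. 80 (1998).

\bibitem{Ding} X.~Ding, \emph{Hall--Littlewood functions for CMPP partitions}, arXiv:2612.04804.

\bibitem{FF} P.~L.~Ferrari, R.~Frings, \emph{On the spatial persistence for Airy processes}, J. Stat. Mech. (2013), P02001.

\bibitem{FL} P.~L.~Ferrari, M.~Liu, \emph{Exact decay of the persistence probability in the Airy$_1$ process}, arXiv preprint (2024).

\bibitem{GZ} I.~M.~Gessel, D.~Zeilberger, \emph{Random walk in a Weyl chamber}, Proc. Amer. Math. Soc. 115 (1992).

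\bibitem{J} K.~Johansson, \emph{Discrete polynuclear growth and determinantal processes}, Comm. Math. Phys. 242 (2003).

\bibitem{KRTW} S.~Kanade, M.~C.~Russell, S.~Tsuchioka, S.~O.~Warnaar, \emph{Remarks on the conjectures of Capparelli, Meurman, Primc and Primc}, arXiv:2404.03851.

\bibitem{Liao} Y.~Liao, \emph{Multi-point distribution of discrete time periodic TASEP}, Probab. Theory Related Fields 182 (2022).

\bibitem{MC} S.~N.~Majumdar, A.~Comtet, \emph{Exact maximal height distribution of fluctuating interfaces}, Phys. Rev. Lett. 92 (2004), 225501.

\bibitem{MS} K.~Motegi, K.~Sakai, \emph{Vertex models, TASEP and Grothendieck polynomials}, J. Phys. A 46 (2013), 355201.

\bibitem{P} S.~Prolhac, \emph{Finite-time fluctuations for the totally asymmetric exclusion process}, Phys. Rev. Lett. 116 (2016), 090601.

\bibitem{QR} J.~Quastel, D.~Remenik, \emph{Local behavior and hitting probabilities of the Airy$_1$ process}, Probab. Theory Related Fields 157 (2013).

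\bibitem{RS} J.~Rambeau, G.~Schehr, \emph{Extremal statistics of curved growing interfaces in $1+1$ dimensions}, EPL 91 (2010), 60006.

\bibitem{RCPS} S.~Raychaudhuri, M.~Cranston, C.~Przybyla, Y.~Shapir, \emph{Maximal height scaling of kinetically growing surfaces}, Phys. Rev. Lett. 87 (2001), 136101.

\bibitem{Sch} G.~M.~Sch\"utz, \emph{Exact solution of the master equation for the asymmetric exclusion process}, J. Stat. Phys. 88 (1997).

\bibitem{St} R.~P.~Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. 1 (1986).

\bibitem{Yao} O.~X.~M.~Yao, \emph{A unified proof of eight conjectures of CMPP and KRTW on coloured partitions}, arXiv:2612.01028.

\end{thebibliography}

\end{document}
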